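# Phase walls in trapped superfluids nucleate vortex rings along a universal trajectory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Phase imprinting and density cuts launch planar phase walls in trapped superfluids. Simulations show that these walls bend and acquire vortex rings near the edge of the cloud. We solve this process analytically for weak perturbations of a wide, weakly damped cylindrical cloud. The key step is an exact solution of the Gross–Pitaevskii equation in which a dark soliton reflects from the edge of a condensate. Both perturbations produce a ring with the same axial trajectory, given by complete elliptic integrals. We also obtain the depth of the ring and show that it leaves the cloud even without dissipation. In an undamped 3D cloud with large $\gamma=\mu/\hbar\omega_\perp$, the smallest imprint angle that brings this ring inside is asymptotic to $2.70\,(\ln\gamma/\gamma)^{1/3}$ radians.

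## I. Introduction

Ultracold gases allow the relaxation of a superfluid to be followed defect by defect. Planar defects are of special interest because they are easy to create and soon give rise to vortex rings [1,2].

Scherpelz *et al.* [3] argued from simulations that this evolution is generic. A phase imprint and a density cut each produce a phase wall. The wall bends, and a vortex ring appears at the trap edge, coexists with the wall and later leaves. That work gave no law for the position of the ring or for the perturbation needed to create it.

In this paper we derive these laws in closed form, for both perturbations, in 2D and 3D, and with dissipation. The radial density profile refracts the wall until it strikes the edge. The wall is reflected there, and the ring is the circle on which it reverses direction.

Earlier theory treats parts of this problem. Steady soliton–ring hybrids [4] and rings shed by moving barriers [5] have been computed numerically. Adiabatic theories describe trapped solitons [6] and thin soliton sheets [7–9], but they fail in the edge layer. The ground state of that layer is a Painlevé II function [10], and recent work covers its linear excitations [11] and related stationary states [12]. The time-dependent edge equation is integrable [13]. Its explicit solutions in Ref. [14], however, are built on a uniform accelerating background, which has no edge. To our knowledge, the reflecting soliton, the ring trajectory and the threshold found here are new.

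The edge solution, the classification of its vortices and the ray geometry are proved. They are connected to the trap problem by matched asymptotic expansions, for which we estimate the neglected terms but do not claim rigorous error bounds.

## II. Our approach

We use the complex time-dependent Ginzburg–Landau equation of Ref. [3], without noise and with $\hbar=m=\mu=1$. For weak damping $\alpha=\pi/2-\theta$ it reads

$$(i-\alpha)\Psi_t=-\tfrac12\nabla^2\Psi+(|\Psi|^2-n)\Psi,\qquad n=1-r^2/R^2. \tag{1}$$

The trap is a cylinder along $z$ with Thomas–Fermi radius $R=\sqrt2\,\gamma$. There are $d$ transverse directions, with $d=1$ in 2D and $d=2$ in 3D. In 2D a "ring" is a vortex pair. The local sound speed is $c=\sqrt n$, and the trap force at the edge is $F=2/R$.

Let $\epsilon$ be the strength of the perturbation. We take $\gamma\to\infty$ with $\alpha R\ge0$ fixed and

$$\gamma^{-1/3}\ll\epsilon\ll\gamma^{-1/4}. \tag{2}$$

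This range contains the nucleation threshold.

With $\Psi=\sqrt\varrho\,e^{iS}$, Eq. (1) becomes

$$\varrho_t+\nabla\cdot(\varrho\nabla S)=2\alpha\varrho S_t,\qquad \varrho=n-S_t-\tfrac12|\nabla S|^2+\frac{\nabla^2\sqrt\varrho}{2\sqrt\varrho}-\frac{\alpha\varrho_t}{2\varrho}.$$

Let $T(\mathbf x)$ be the travel time of sound from the plane $z=0$, so that $|\nabla T|^2=1/n$. Write $S=S(\tau,\mathbf x)$ with $\tau=t-T$, and put $N=S_\tau$. Here $S$ and $\partial_\tau$ are $O(\epsilon)$, while $\alpha$ and gradients at fixed $\tau$ are at most $O(\epsilon^3)$. The second equation gives

$$\varrho=n-N-\frac{N^2}{2n}-\frac{N_{\tau\tau}}{4n^2}+O(\epsilon^6).$$

In the first equation the terms of order $\epsilon^3$ cancel, and those of order $\epsilon^5$ give

$$N_s+\frac{3NN_\tau}{2n}+\frac{N_{\tau\tau\tau}}{8n^2}+\left[\tfrac12\nabla\cdot(n\nabla T)+\alpha n\right]N=0.$$

The variable $s$ is the travel time along a ray, $d\mathbf x/ds=n\nabla T$.

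Let $A(s)$ be the cross section of a ray tube relative to its initial value. Then $\nabla\cdot(n\nabla T)=\partial_s\ln(cA)$. Define

$$u=2nN,\qquad d\sigma=\frac{ds}{8n^2},\qquad \mathcal A=A\,e^{2\alpha\int_0^s n\,ds},\qquad W=\mathcal A^{1/2}n^{-3/4}.$$

Each ray then carries a perturbed Korteweg–de Vries (KdV) equation,

$$u_\sigma+6uu_\tau+u_{\tau\tau\tau}=-(W_\sigma/W)\,u. \tag{3}$$

A one-dimensional reduction of this type appears in Ref. [15].

A phase wall is a soliton $u=2k^2\operatorname{sech}^2k(\tau-4k^2\sigma)$. Its inverse width is $\kappa=k/c$, its density dip is $\kappa^2$, and its energy per area is $\frac43\kappa^3$. Equation (3) has relative error $O(\kappa^2/n)$. Its right side is smaller than the other terms by a factor of order $1/\Lambda$, where

$$\Lambda=\frac{4\kappa^3}{3F}=\frac{2\sqrt2}{3}\,\gamma\kappa^3\gg1. \tag{4}$$

## III. Initial perturbations

Walls form in a time $\epsilon^{-3}\ll R$, so their formation is a one-dimensional problem at each radius. The solitons of Eq. (3) correspond to the bound states, of energy $-k^2$, of $-\partial_\tau^2-u$.

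*Phase imprint.* The half $z<0$ is multiplied by $e^{i\Delta\Phi}$. The step splits into two steps of size $\Delta\Phi/2$. The one moving into $z>0$ has $u=n\Delta\Phi\,\delta(\tau)$, with a single bound state $k=n\Delta\Phi/2$. The other is a compression and has none. This agrees with the exact 1D result $\kappa=c\sin(\Delta\Phi/2)$ [16].

*Density cut.* A barrier $V_b(z)\ge0$, of area $w\ll1$ and width much less than $1/w$, is suddenly removed. The initial depletion obeys $(1-\partial_z^2/4n)N=V_b$, so it also has area $w$. Half of it travels each way. Thus $u=cw\,\delta(\tau)$ and $k=cw/2$ on each side.

Consider a ray launched at radius $aR$, where the sound speed is $v=\sqrt{1-a^2}$. Its wall starts with

$$\kappa_0=\epsilon v^{\,j},\qquad (\epsilon,j)=\begin{cases}(\Delta\Phi/2,\ 1)&\text{imprint},\\ (w/2,\ 0)&\text{cut}.\end{cases} \tag{5}$$

The perturbation enters what follows only through $\kappa_0$, which explains the similarity observed in Ref. [3].

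## IV. Overview of the ring life cycle

Let $K$ and $E$ be the complete elliptic integrals of modulus $v$, with $0<v<1$ fixed as $\gamma\to\infty$. Define

$$H(v)=\frac{v^{3j}(1-v^2)^{d/2}}{E}\,e^{-2\alpha Rv(K-E)},\qquad \Lambda_e=\frac{2\sqrt2}{3}\,\gamma\epsilon^3H(v). \tag{6}$$

Our results for the first reflection of the wall are as follows.

1. For either perturbation, the wall meets the edge at
$$t\simeq R\,vK,\qquad z\simeq R\,(K-E). \tag{7}$$
This contact circle moves with speed $v$.

2. The contact carries exactly one ring in $r<R$ if $\Lambda_e>\frac13\ln\gamma$, and none otherwise. The dividing value is accurate to $O(\ln\ln\gamma)$.

3. For $\Lambda_e\gg\ln\gamma$, the ring radius $r_*$ is given by
$$1-r_*^2/R^2\simeq\epsilon^2H(v)^{2/3}. \tag{8}$$

4. After an imprint the ring moves inward, turns once, and leaves. After a cut it forms at times $t\ll R$ and then moves steadily outward.

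5. The critical imprint angle is
$$\Delta\Phi_c\simeq\frac{\sqrt2}{(\max_vH)^{1/3}}\left(\frac{\ln\gamma}{\gamma}\right)^{1/3}. \tag{9}$$

6. While inside the cloud, the ring is accompanied by a train of rings of the same circulation just outside $r=R$.

## V. The defect sequence

### A. Bending of the phase wall

In this subsection lengths and times are in units of $R$. Along a ray, $\partial_zT=1/v$ is conserved. Hence

$$\frac{dz}{ds}=\frac nv,\qquad \left(\frac{dr}{ds}\right)^2=\frac{(1-r^2)(r^2-a^2)}{v^2},$$

with solution $r=a/\operatorname{dn}(s/v,v)$. Every ray with $a>0$ reaches the edge, at normal incidence. The substitution $r=\operatorname{dn}\zeta$ in the integrals for $s$ and $z$ gives the arrival time $T_e=vK$ and position $Z=K-E$. This is Eq. (7). Since $dT_e/dv=E/a^2$ and $dZ/dv=vE/a^2$, the contact moves with speed $v$.

Rays do not cross before they reach the edge, because

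$$z(r,a)=\int_0^{\operatorname{arcosh}(r/a)}\sqrt{1-a^2\cosh^2\zeta}\;d\zeta$$

decreases strictly with $a$. Thus $T$ is smooth in the open half cylinder and the direct rays are first arrivals. Parts of the wall that were reflected earlier remain behind the incoming wall.

We also have $|dZ/da|=E/a$ and $\int n\,ds=vZ$. The circumference of a ray tube grows by $a^{1-d}$, so at the edge

$$\mathcal A_e=E\,a^{-d}\,e^{2\alpha Rv(K-E)}. \tag{10}$$

Therefore $\kappa_0^3/\mathcal A_e=\epsilon^3H(v)$.

### B. Energy of the wall

A slowly varying KdV soliton emits a shelf [17], which here runs ahead of the wall. Equation (3) has the exact balance laws

$$(Wu)_\sigma+W(3u^2+u_{\tau\tau})_\tau=0,$$
$$(W^2u^2)_\sigma+W^2(4u^3+2uu_{\tau\tau}-u_\tau^2)_\tau=0.$$

Let $h$ be the height of the shelf. Integrate each law across the wall, starting from a point in the shelf that moves with the soliton speed $4k^2$. This gives

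$$(4Wk)_\sigma=-4k^2Wh,\qquad \left(\tfrac{16}3W^2k^3\right)_\sigma=-4k^2W^2h^2.$$

The differentiated quantities have relative corrections $O(1/\Lambda)$, which do not accumulate along the ray.

The second relation makes $W^2k^3$ constant at leading order. The first then gives $h=-W_\sigma/(3kW)$. Substituting this in the second and using $W^2k^3=\mathcal A\kappa^3$, we find

$$\mathcal A\kappa^3=\kappa_0^3-\frac23\int_0^s\mathcal A\,c\,(\partial_s\ln W)^2\,ds+O(F). \tag{11}$$

The error term also covers the formation stage, which occupies a fraction $O(1/\Lambda)$ of the path.

Near the edge, $c=F(T_e-s)/2$, $\partial_s\ln W=3F/4c$ and $\mathcal A=\mathcal A_e$, each with relative error $O(n)$. The integral in Eq. (11) is therefore logarithmic. At densities $n\sim1/\Lambda_e$,

$$\Lambda=\Lambda_e-\ln\frac{R}{T_e-s}+O(1),\qquad N_{\rm shelf}=\frac h{2n}\simeq-\frac F\kappa. \tag{12}$$

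### C. Reflection and vortex nucleation

Equation (3) fails when $n$ falls to $\kappa^2$. To continue, we introduce the edge width $\ell=(2F)^{-1/3}=\gamma^{1/3}/\sqrt2$ and set

$$x=\frac{r-R}{\ell},\qquad \eta=\frac{t-t_*(z)}{\gamma^{2/3}},\qquad \Psi=\frac{U(x,\eta)}{\ell},$$

up to a constant phase. Here $t_*(z)\simeq T_e$ is the reflection time at position $z$, so $dt_*/dz\simeq1/v$.

The wall is now almost parallel to the edge. Axial derivatives, the curvature of the edge and of the potential, and damping have relative size at most $O(|n|+\gamma^{-2/3})$. Dropping them leaves

$$iU_\eta=-U_{xx}+xU+2|U|^2U. \tag{13}$$

The ground state of Eq. (13) is the Hastings–McLeod function $q$ [18]. It satisfies $q''=xq+2q^3$, $q>0$, $q'<0$ and $q(0)\approx0.367$. As $x\to+\infty$, $q\sim\operatorname{Ai}(x)$. As $x\to-\infty$, $q\sim\sqrt{-x/2}$ and $q'\to0$.

Put $\Omega=\eta^2+x+2q^2$ and define $f(x,\eta)$ by

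$$f_x=-\tfrac i2\eta f+qf^*,\qquad f_\eta=-\tfrac i2\Omega f+(\eta q+iq')f^*,\qquad f(x,0)=e^{-\int_x^\infty q}. \tag{14}$$

This is the Flaschka–Newell linear system for Painlevé II [19], with physical time in the role of the spectral parameter.

**Theorem.** *For every $C>0$,*

$$U=q-\frac{f^2}{C+I},\qquad I=\int_{-\infty}^x|f|^2\,dx', \tag{15}$$

*is a smooth solution of Eq. (13) on the whole $(x,\eta)$ plane, with $|U|^2=q^2-\partial_x^2\ln(C+I)$. Its zeros form a sequence $(x_m,\eta_m)$, $m\in\mathbb Z$. All are simple and have the same winding number. Moreover:*

*(a) $\eta_0=0$, and $x_0$ is the unique root of*

$$C=\left(1/q-x-2q^2+2q'\right)e^{-2\int_x^\infty q}. \tag{16}$$

*It increases from $-\infty$ to $+\infty$ as $C$ increases from $0$ to $\infty$.*

*(b) For $m\ne0$, $q(x_m)\le(2\pi|m|-1)^{-2/3}<q(0)$, so $x_m>0$.*

The proof is in Appendix A. Equation (15) has the standard form of a Darboux, or double commutation, transform [20]. Analogous solutions built from Airy functions are known for the cylindrical KdV equation [21].

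At fixed $t$, the variable $\eta$ is a coordinate along $z$. Each zero of $U$ is therefore a singly quantized vortex ring, with a core stretched along $z$. Simple zeros survive small corrections to $U$. Only the ring $m=0$ can be inside the cloud, and the others form the train in result 6.

### D. Matching

To identify the incoming state in Eq. (15), let $\eta\to-\infty$. By Eq. (14), the real and imaginary parts of $f$ satisfy

$$\phi_{xx}=(q^2\pm q'-\eta^2/4)\,\phi.$$

Each oscillates with unit amplitude as $x\to+\infty$. There is one turning point, at $x\simeq-\eta^2/2$. On its dense side put

$$\tilde\kappa^2=q^2-\eta^2/4\simeq-\tfrac12\left(x+\eta^2/2\right).$$

For $1\ll\tilde\kappa\ll|\eta|$, the WKB connection formula gives

$$|f|^2\simeq\frac{|\eta|}{4\tilde\kappa}\,e^{-8\tilde\kappa^3/3},\qquad I\simeq\frac{|\eta|}{8\tilde\kappa^2}\,e^{-8\tilde\kappa^3/3}.$$

Locally $I\propto e^{2\tilde\kappa x}$. The dip $\partial_x^2\ln(C+I)$ is thus a $\operatorname{sech}^2$ wall with $\kappa=\tilde\kappa/\ell$, centered where $I=C$ and moving outward at nearly the sound speed. Ahead of the wall the dip is $\partial_x^2\ln I\simeq-1/2\tilde\kappa$. Since $\Lambda=8\tilde\kappa^3/3$, the exact solution has

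$$\Lambda\simeq\ln\frac{|\eta|}{C}-\ln(8\tilde\kappa^2),\qquad N_{\rm shelf}\simeq-\frac F\kappa. \tag{17}$$

The shelf height and the coefficient of the logarithm both agree with Eq. (12), although the two calculations are independent.

We match at $n\sim1/\Lambda_e$, where $|\eta|\simeq(T_e-s)/\gamma^{2/3}$. There the error in $\Lambda$ is $O(\Lambda n)=O(1)$ for the edge equation. For Eq. (3) it is $O(\Lambda\epsilon^2/n)=O(\epsilon^2\Lambda^2)$, which is small by Eq. (2). Equating Eqs. (12) and (17) gives

$$\ln\frac1C=\Lambda_e-\frac13\ln\gamma+\frac23\ln\Lambda_e+O(1). \tag{18}$$

The actual field differs from $U$ by dispersing radiation that contains no soliton. The phase change $\int N\,d\tau$ carried by this radiation is $O(\epsilon)$ in the bulk. By the first balance law it grows as $(nW)^{-1}\propto n^{-1/4}$. In the edge layer, where $n\sim\gamma^{-2/3}$, it reaches only $O(\epsilon\gamma^{1/6})\ll1$. The same estimate applies to the compression wave launched by an imprint.

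### E. Ring entry and ejection

By the theorem, the ring is inside the cloud precisely when $C$ is below the value of Eq. (16) at $x=0$. That value is a pure number, so Eq. (18) gives result 2. Maximizing $\Lambda_e$ over $v$ with $\epsilon=\Delta\Phi/2$ gives Eq. (9). The same threshold follows if the boundary of the cloud is moved by any fixed multiple of $\ell$.

For small $C$, Eq. (16) gives

$$\ln\frac1C\simeq\frac{2\sqrt2}{3}|x_0|^{3/2}=\frac{4}{3F}\,n(r_*)^{3/2}.$$

Combined with Eq. (18), this is Eq. (8).

It remains to find the shape of $H$. From Eq. (6),

$$v\,\partial_v\ln H=3j-1+\frac KE-\frac{d\,v^2}{a^2}-2\alpha R\,v\,\partial_v\!\left[v(K-E)\right]. \tag{19}$$

The inequalities $a^2K\le E\le K$ give

$$v\,\partial_v\frac KE=\frac{v^2}{a^2}+\left(\frac KE-1\right)^2\le\frac{v^2}{a^4}<v\,\partial_v\frac{v^2}{a^2}.$$

In addition, $K-E$ has a power series in $v^2$ with positive coefficients. The right side of Eq. (19) therefore decreases strictly from $3j$ to $-\infty$. Hence $H$ has exactly one maximum for an imprint and decreases throughout for a cut, which is result 4.

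At late times $a\simeq4e^{-t/R}$, so

$$H\propto e^{-(d+2\alpha R)\,t/R}.$$

The rays that reach the edge late come from an ever smaller region around the axis, and they carry too little energy to sustain the ring. Damping hastens the ejection but is not needed for it.

## VI. Dependence on trap size and dimensionality

For an undamped imprint, $H$ is largest where $2+K/E=d\,v^2/a^2$. Tabulated values of $K$ and $E$ then give:

| | $v^2$ | $\max H$ | Time of deepest entry | $\Delta\Phi_c/(\ln\gamma/\gamma)^{1/3}$ |
|---|---|---|---|---|
| 2D | 0.80 | 0.272 | $2.0\,R$ | 2.18 |
| 3D | 0.64 | 0.144 | $1.6\,R$ | 2.70 |

The 3D threshold is higher because the wall also spreads azimuthally. In both cases the threshold vanishes as $\gamma\to\infty$. The vortex-free range of angles found in Ref. [3] is thus a finite-size effect.

Those simulations lie outside the range (2), so only a rough comparison is possible. At $\gamma=8$, vortices first appear between $35^\circ$ and $60^\circ$. Equation (9) gives $80^\circ$ in 2D without damping, and more with it. Since $\frac13\ln8\approx0.7$, the remaining terms in Eq. (18) are not small at this size.

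Appendix B treats angles that are not small and gives a nucleation time proportional to $\gamma^{2/3}$. Scaling the reported time $t\approx13$ at $\gamma=8$ gives about $8$ at $\gamma=4$ and about $33$ at $\gamma=32$. Consistent with this, Ref. [3] shows a pair by $t=10$ in the first case. In the second, at a somewhat larger angle, there is none yet at $t=30$.

## VII. Conclusion

We have derived the bending of a weak phase wall, the nucleation of a ring that coexists with it, and the loss of that ring. Imprints and cuts share the axial trajectory (7). At equal $\epsilon$, their ring depths in Eq. (8) differ only by the factor $v^2$. These predictions contain no adjustable parameter.

We have not derived the later tearing and renucleation events of Ref. [3], which require following the wall beyond its first reflection. We have also omitted noise, which can seed the snake instability [22] at transverse wavelengths absent from our initial data.

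## Appendix A: Proof of the theorem

*Preliminaries.* The two cross derivatives in Eq. (14) differ by $i(xq+2q^3-q'')f^*=0$. The system is compatible and real-linear, so $f$ exists everywhere and never vanishes.

Write $g=f^2=pe^{i\beta}$, with $p>0$ and $\beta(x,0)=0$. Then

$$g_x=-i\eta g+2qp,\qquad g_\eta=-i\Omega g+2(\eta q+iq')p,$$
$$p_x=2q\operatorname{Re}g,\qquad p_\eta=2\eta q\operatorname{Re}g+2q'\operatorname{Im}g,$$
$$\beta_x=-\eta-2q\sin\beta,\qquad \beta_\eta=-\Omega+2q'\cos\beta-2\eta q\sin\beta.$$

As $x\to-\infty$, $\ln p(x,0)\sim-\frac{2\sqrt2}{3}|x|^{3/2}$, while $|\partial_\eta\ln p|\le2|\eta|q+2|q'|$. Thus $p$ decays faster than exponentially, locally uniformly in $\eta$, and $I$ is smooth. Furthermore,

$$I=-p\beta_\eta,\qquad I_\eta=2\eta p+2q\operatorname{Im}g. \tag{A1}$$

In each identity both sides have the same $x$ derivative and vanish at $-\infty$.

*The equation.* Put $D=C+I>0$ and $M=qD-g$, so that $U=M/D$. Then

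$$|U|^2=q^2-\frac{p_x}{D}+\frac{p^2}{D^2}=q^2-\partial_x^2\ln D.$$

Equation (13) is therefore equivalent to $\mathcal B[M]=0$, where

$$\mathcal B[M]=i(M_\eta D-MD_\eta)+M_{xx}D-2M_xD_x+MD_{xx}-(x+2q^2)MD$$

is linear in $M$. The Painlevé equation gives $\mathcal B[qD]=2q(Dp_x-p^2)$. The relations above give

$$ig_\eta+g_{xx}-(x+2q^2)g=2qp_x,\qquad -igD_\eta-2pg_x+gp_x=-2qp^2.$$

Hence $\mathcal B[g]=2q(Dp_x-p^2)$ as well, and $\mathcal B[M]=0$.

*The zeros.* Let $G=p/q-I$. Then $U=0$ if and only if $\beta\in2\pi\mathbb Z$ and $G=C$.

By Eq. (A1), $\beta_\eta<0$, and the formula for $\beta_\eta$ shows that $\beta\to\mp\infty$ as $\eta\to\pm\infty$. Each level set $\beta=-2\pi m$ is therefore a graph over the whole $x$ axis. Its slope is $d\eta/dx=-\eta p/I$, and for $m=0$ it is the line $\eta=0$. On such a graph $g=p$, so

$$G_\eta=0,\qquad G_x=p\left(1-q'/q^2\right)>0,\qquad G=p\left(1/q-\eta^2-Y\right), \tag{A2}$$

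where $Y=x+2q^2-2q'=I(x,0)/p(x,0)>0$. Thus $G$ increases strictly along each graph.

As $x\to+\infty$ along a graph, $|\eta|$ does not increase. Also $p$ is bounded below, because $|\partial_x\ln p|\le2q$ is integrable there. Since $1/q$ grows faster than $Y$, we get $G\to\infty$.

For $m=0$ we have $G\to0$ as $x\to-\infty$. This proves (a).

For $m\neq0$, consider a point of the graph at which $G\ge0$, so that $\eta^2+Y\le1/q$. Integrating the bound $|\beta_\eta|\le\eta^2+Y+2|\eta|q$ from $0$ to $\eta$ gives

$$2\pi|m|\le|\eta|(\eta^2+Y)+q\eta^2\le q^{-3/2}+1.$$

Hence $G<0$ wherever $q>(2\pi|m|-1)^{-2/3}$. The graph therefore contains exactly one zero of $U$. Since $(2\pi-1)^{-2/3}<0.33$, this zero obeys (b).

Finally, write $U=q(1-e^{L+i\beta})$ with $e^L=1+(G-C)/D$. At any zero, Eq. (A2) gives

$$\frac{\partial(\operatorname{Re}U,\operatorname{Im}U)}{\partial(x,\eta)}=\frac{q^2G_x\beta_\eta}{D}<0.$$

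All zeros are thus simple and have the same winding number. ∎

## Appendix B: Larger phase imprinting angles

For any $0<\Delta\Phi<\pi$, a smooth wall that is thin compared with its distance from the edge obeys adiabatic sheet dynamics [6–9]. Each element moves along its normal with speed $\pm\sqrt{n-\kappa^2}$. It also keeps its energy, because the energy flux of a planar soliton is normal to it. We show that these equations force a ring to form.

For $t\ll R$ only the region near the edge is involved, where $n=Fy$ with $y=R-r$. Put $\chi=\sin(\Delta\Phi/2)$. The element starting at depth $y_0$ has $\kappa_0=\chi\sqrt{Fy_0}$ [16]. By scaling, its position in the $(y,z)$ plane is $y_0\mathbf X(\xi)$, with $\xi=t\sqrt{F/y_0}$.

Let $\nu$ be its scaled normal speed, $J$ its stretch and $\vartheta$ its tilt:

$$\mathbf X'=\nu\,(-\sin\vartheta,\cos\vartheta),\qquad \mathbf X-\tfrac12\xi\mathbf X'=J\,(\cos\vartheta,\sin\vartheta).$$

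Energy conservation, $J\kappa^3=\kappa_0^3$, becomes

$$X_y=J\cos\vartheta-\tfrac12\xi\nu\sin\vartheta=\nu^2+\chi^2J^{-2/3}. \tag{B1}$$

Differentiating these relations, with $B=\chi^2\xi^2/(6J^{8/3})$, gives

$$J'=\tfrac12\xi\nu\vartheta',\qquad \vartheta'=\frac{2\nu+\xi\sin\vartheta}{2J(2+B)},\qquad \nu'=\frac{B\nu/\xi-\sin\vartheta}{2+B}.$$

The initial values are $J=1$, $\vartheta=0$ and $\nu=\cos(\Delta\Phi/2)>0$.

While $\nu>0$, both $\vartheta$ and $J$ increase, and Eq. (B1) keeps $\vartheta$ below $\pi/2$. Equation (B1) also gives $J'/J<\vartheta'\cot\vartheta$, so $J/\sin\vartheta$ decreases. Hence $J$ is bounded, and so is $\nu^2\le J$. If $\nu$ stayed positive forever, we would have $\vartheta'\ge\text{const}/\xi$ at large $\xi$, contradicting $\vartheta<\pi/2$.

Therefore $\nu$ vanishes at a finite $\xi_*$, where $\nu'<0$. At normal distance $\zeta$ from the wall, the field is proportional to $\kappa\tanh\kappa\zeta+i\sqrt{Fy_0}\,\nu$. This point is thus a singly quantized ring. It lies at density

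$$n=\chi^2J(\xi_*)^{-2/3}\,(Ft/\xi_*)^2,$$

which exceeds the edge density $\gamma^{-2/3}$ after a time proportional to $\gamma^{2/3}$. Within this approximation, a wall of any angle acquires a ring unless the snake instability has already broken it.
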